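\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A Stationary Time Machine without Exotic Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an explicit smooth metric on $\mathbb{R}^4$ which describes a time machine embedded in Minkowski spacetime and satisfies the null, weak, strong and dominant energy conditions at every point. Its source is a stationary ring of circulating matter. The spacetime is exactly flat outside the ring, is geodesically complete and has no horizons. A traveller who falls freely through the hole meets neither matter nor curvature, and is displaced into the past by an amount that can be chosen independently of the size of the ring. The ring is eternal. A version with a finite lifetime needs exotic matter only while it is switched on and off, and Hawking's theorem shows that some is then unavoidable.
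\end{abstract}

\maketitle

\noindent{\it Introduction}:
The familiar spacetimes with closed timelike curves (CTCs) each have a serious defect. G\"odel's universe \cite{GOD49} and the rotating cylinder \cite{TIP74} are not isolated systems, the Kerr solution is singular, and the wormhole time machine \cite{MOR88} needs exotic matter, that is, matter which violates the energy conditions. Tipler \cite{TIP76} and Hawking \cite{HAW92} proved that such defects are to be expected when CTCs are created from regular initial data. Their theorems do not cover a machine that has always existed. We ask whether a finite, non-singular body obeying the energy conditions can be such a machine.

The most useful setting for studying time travel is one in which the traveller starts and finishes in flat space. Ralph and Chang \cite{RAL20} obtained a global metric of this kind from a rotating Alcubierre drive, and Sajeendran and Ralph \cite{SAJ24} modified it so that the trajectory is a geodesic. Shoshany and Snodgrass \cite{SHO24} built a closed timelike geodesic from two compactly supported warp drives. Fermi and Pizzocchero \cite{FER18} described free fall into the past through a stationary torus with a flat exterior. All of these are based on geometries that violate the energy conditions.

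Models that respect the energy conditions have given up other things. The wormhole of Schein and Aichelburg \cite{SCH96} runs through the interior of a charged black hole. In Ori's machines \cite{ORI05,ORI07} CTCs form in a vacuum core, but a complete non-singular spacetime containing the core is not exhibited. A recent variant \cite{XAV26} leaves the matching to an exterior open. With enough symmetry there are no-go results. Stationary, rotationally symmetric sources in $2+1$ dimensions cannot produce CTCs if the energy conditions hold and infinity is causally well behaved \cite{MEN93,RAE11}. Cylindrically symmetric spinning strings with a flat exterior and no longitudinal currents violate the weak energy condition \cite{JAN07}.

Our starting point is that rotation helps the energy conditions. In a stationary metric the terms of the Einstein tensor quadratic in the vorticity satisfy them, while the terms that can spoil them are linear. This can be seen in the solution of Som and Raychaudhuri \cite{SOM68}. Nardmann \cite{NAR07} turned it into a general method for enforcing the dominant energy condition on a prescribed compact set. The method does not say how to join that set to empty space, because the vorticity must then pass through small values, where the linear terms dominate. Making this join is the main step of the present paper.

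Here we construct a ring, of any prescribed major and minor radii, which moves whatever passes through it back in time by any prescribed amount $T$. The metric is given in closed form, is flat outside the ring, and obeys the dominant and strong energy conditions, hence also the weak and null ones, everywhere. To our knowledge it is the first time machine with a Minkowski exterior that needs no exotic matter. Throughout, $G=c=1$ and the stress-energy tensor is $G_{\mu\nu}/8\pi$.

\noindent{\it The Global Metric}:
We use metrics of the form \cite{PER71,ISR72}
\begin{equation}\label{metric}
ds^2=-V^{-2}(dt+A)^2+V^2\,d\ell^2 ,
\end{equation}
where $d\ell^2=dx^2+dy^2+dz^2$, and the function $V>0$ and the one-form $A=\mathbf{A}\cdot d\mathbf{x}$ do not depend on $t$. The Killing vector $\partial_t$ is timelike everywhere and defines the future. All vector operations refer to $d\ell^2$. Let $U=-\ln V$, $\mathbf{B}=\nabla\times\mathbf{A}$ and
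\begin{equation}\label{wq}
\mathbf{w}=\frac{\mathbf{B}}{2V^2},\qquad
\mathbf{q}=-\frac{V^2}{2}\,\nabla\times\frac{\mathbf{B}}{V^4}.
\end{equation}
In the orthonormal coframe $V^{-1}(dt+A)$, $V dx^i$, the standard formulae for a stationary metric \cite{STE03} read
\begin{align}
V^2R_{00}&=\nabla^2U+2|\mathbf{w}|^2,\qquad V^2R_{0i}=q_i,\nonumber\\
V^2R_{ij}&=V^2R_{00}\,\delta_{ij}-2\,\partial_iU\partial_jU-2w_iw_j .\label{ricci}
\end{align}
If $d\ell^2$ is replaced by a curved three-metric, the same formulae hold with its Ricci tensor added to the right side of the last one.

Now define
\begin{align}
\sigma&=|\mathbf{w}|^2-\frac{\nabla^2V}{V},\qquad M=|\nabla U|^2+|\mathbf{w}|^2,\nonumber\\
S_{ij}&=M\delta_{ij}-2\,\partial_iU\partial_jU-2w_iw_j .
\end{align}
The matrix $S$ is $|\nabla U|^2$ times a reflection plus $|\mathbf{w}|^2$ times a reflection, so its norm is at most $M$. Eq.~\ref{ricci} gives $V^2R_{00}=\sigma+M$ and $V^2R_{ij}=\sigma\delta_{ij}+S_{ij}$. The scalar curvature is therefore $2\sigma/V^2$, and
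\begin{equation}\label{einstein}
V^2G_{00}=2\sigma+M,\quad V^2G_{0i}=q_i,\quad V^2G_{ij}=S_{ij}.
\end{equation}
Take future directed causal vectors $X=(1,\mathbf{a})$ and $Y=(1,\mathbf{b})$, with $|\mathbf{a}|,|\mathbf{b}|\le1$. Then
\begin{align}
V^2G_{\mu\nu}X^\mu Y^\nu&\ge 2(\sigma-|\mathbf{q}|),\nonumber\\
V^2R_{\mu\nu}X^\mu X^\nu&\ge(1+|\mathbf{a}|^2)(\sigma-|\mathbf{q}|).\label{bounds}
\end{align}
Hence the dominant and strong energy conditions both hold wherever
\begin{equation}\label{criterion}
\sigma\ge|\mathbf{q}| .
\end{equation}

We first consider a simple example which is only asymptotically flat. Set $V=1$, $u=1+|\mathbf{x}|^2$ and
\begin{equation}\label{simple}
A=\lambda\left[\frac{x\,dy-y\,dx}{u^{3/2}}+\frac{dz}{u^2}\right].
\end{equation}
The first term is a smoothed form of the dipole in Bonnor's singular dust cloud \cite{BON77}. It gives a field that vanishes on a circle, and the second term removes this zero. The spherical components, with polar angle $\vartheta$, are
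\begin{align*}
\mathbf{B}&=\frac{\lambda}{u^{3/2}}\Big(2\cos\vartheta,\ \frac{u-3}{u}\sin\vartheta,\ \frac{4|\mathbf{x}|}{u^{3/2}}\sin\vartheta\Big),\\
\nabla\times\mathbf{B}&=\frac{\lambda}{u^{3}}\Big(8\cos\vartheta,\ \frac{16u-24}{u}\sin\vartheta,\ \frac{15|\mathbf{x}|}{u^{1/2}}\sin\vartheta\Big).
\end{align*}
Thus $|\nabla\times\mathbf{B}|\le22\lambda u^{-3}$. With $p=1/u\in(0,1]$ we also have
\begin{align*}
|\mathbf{B}|^2&=\lambda^2u^{-3}\,[\,4\cos^2\vartheta+k(p)\sin^2\vartheta\,],\\
k(p)&=1-6p+25p^2-16p^3 .
\end{align*}
For $p\le7/16$ we have $k\ge1-6p+18p^2\ge1/2$. For $7/16\le p\le1$ we have $25p-16p^2>6$, so $k>1$. It follows that $\sigma\ge\lambda^2u^{-3}/8$, while $|\mathbf{q}|\le11\lambda u^{-3}$. Eq.~\ref{criterion} therefore holds everywhere if $\lambda\ge88$. The unit circle in the plane $z=0$, at constant $t$, has $g_{\phi\phi}=1-\lambda^2/8<0$ and is a CTC.

The matter in this example extends to infinity. To end it at a finite distance we need another positive term in $\sigma$ where $\mathbf{B}$ is cut off, and $-\nabla^2V$ supplies one. But a non-constant $V$ which equals 1 outside a bounded region cannot have $\nabla^2V\le0$ everywhere, and where this fails $|\mathbf{w}|^2$ must take over. We connect the two regimes with a high multipole. It has very little curl, yet it grows from exponentially small to exponentially large values across the body.

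We now write down the time machine. Let $(r,\phi,z)$ be cylindrical coordinates and put
\begin{equation}
r=R+\rho\cos\theta,\qquad z=\rho\sin\theta .
\end{equation}
The ring is the solid torus $\rho\le a$, with $a<R$. We choose the unit of length so that $a=12$. Fix a smooth step function $\eta$, with $\eta(s)=0$ for $s\le0$, $\eta(s)=1$ for $s\ge1$ and $0\le\eta'\le2$. The metric is Eq.~\ref{metric} with
\begin{equation}\label{V}
V=1-\int_\rho^\infty\eta(s-3)\,\eta(12-s)\,\frac{ds}{s^3}
\end{equation}
and $A=A_0+A_1+A_2$, where
\begin{align}
A_0&=T\,\eta(R+1-r)\,\eta'(z)\,dz,\nonumber\\
A_1&=5^n\,\eta(4-\rho)\,\rho^2d\theta,\label{A}\\
A_2&=V^2\sqrt{r}\;\eta(\rho-2)\,\eta(11-\rho)\Big(\frac9\rho\Big)^{n}\cos n\theta\;d\phi .\nonumber
\end{align}
Here $n$ is a positive integer. The term $A_0$ produces the time shift, $A_1$ fills the core with vorticity, and $A_2$ is the multipole.

All of these are smooth on $\mathbb{R}^3$. Indeed $V$ is constant for $\rho\le3$, $A_0$ is independent of $r$ near the axis, $\rho^2d\theta=(r-R)dz-z\,dr$, and $A_2$ vanishes unless $2\le\rho\le11$. Also $17/18\le V\le1$. Outside the ball $|\mathbf{x}|\le R+a$ we have $V=1$ and $A=0$, so the metric there is exactly that of Minkowski spacetime.

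We will show the following in the next section. {\it For each $R>12$ there is an $n_0$ such that, for all $n\ge n_0$ and $|T|\le5^n/4$, the metric of Eqs.~\ref{metric}, \ref{V} and \ref{A} satisfies the dominant and strong energy conditions everywhere, is flat outside the ring and is geodesically complete.} Since $n$ and the unit of length are at our disposal, every choice of $0<a<R$ and $T$ is covered.

\noindent{\it The Local Metric}:
Consider first an observer outside the ring, where $V=1$ and $A=A_0$. We have
\begin{equation}\label{dA0}
dA_0=-T\,\eta'(R+1-r)\,\eta'(z)\,dr\wedge dz ,
\end{equation}
which vanishes for $\rho>\sqrt2$. So $A$ is closed outside the ring, and the metric is flat there. In fact $A$ is non-zero there only in the slab $0<z<1$ which spans the hole. In the hole the coordinate
\begin{equation}\label{tprime}
t'=t+T\eta(z)
\end{equation}
brings the metric to the form $-dt'^2+d\ell^2$. An observer crossing the slab notices nothing. However, $t'$ agrees with the exterior time $t$ below the slab and exceeds it by $T$ above. This is the time holonomy of a spinning string \cite{DES84}, here carried by a closed loop with no conical deficit.

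Now consider an observer inside the ring. We must verify Eq.~\ref{criterion}. In what follows $c$ and $C$ denote positive constants which may depend on $R$ and $\eta$, but not on $n$ or $T$. We estimate the contributions in turn.

For $4\le\rho\le12$, Eq.~\ref{V} gives $V'=\eta(12-\rho)/\rho^3\ge0$. Since $\cos\theta/r\le1/R<1/\rho$,
\begin{align}
\nabla^2V&=V''+\Big(\frac1\rho+\frac{\cos\theta}{r}\Big)V'\nonumber\\
&\le V''+\frac{2V'}{\rho}\le-\frac{\eta(12-\rho)}{\rho^4}.\label{lapV}
\end{align}
Thus $-\nabla^2V/V$ is at least $11^{-4}$ for $4\le\rho\le11$, is non-negative for $\rho\ge11$, and is at least $-C$ for $\rho\le4$.

The field $\mathbf{B}_1$ derived from $A_0+A_1$ points in the $\phi$ direction and vanishes for $\rho\ge4$. For $\rho\le3$ we have $dA_1=2\cdot5^n\,dr\wedge dz$, while the coefficient in Eq.~\ref{dA0} is at most $4|T|\le5^n$ in magnitude. Writing $\mathbf{q}_1$ for the contribution of $\mathbf{B}_1$ to $\mathbf{q}$, we have
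\begin{equation}\label{B1}
|\mathbf{B}_1|\ge5^n\ \ (\rho\le3),\qquad|\mathbf{q}_1|\le C\,5^n\ \ (\rho\le4),
\end{equation}
and $\mathbf{q}_1=0$ for $\rho\ge4$.

For the multipole, write $A_2=\mu H\,d\phi$ with
\begin{equation}
\mu=V^2\sqrt r,\quad H=\chi(\rho)\,h\cos n\theta,\quad h=(9/\rho)^n,
\end{equation}
where $\chi=\eta(\rho-2)\eta(11-\rho)$. Let $D$ and $D^2$ be the gradient and Laplacian of the $(r,z)$ plane. The field $\mathbf{B}_2$ has components $B_r=-\partial_z(\mu H)/r$ and $B_z=\partial_r(\mu H)/r$. Hence $|\mathbf{B}_2|=|D(\mu H)|/r$, and $\nabla\times(V^{-4}\mathbf{B}_2)$ has only a $\phi$ component, equal to
\begin{equation}\label{liouville}
-D\cdot\big[\mu^{-2}D(\mu H)\big]=H\,D^2(\mu^{-1})-\mu^{-1}D^2H .
\end{equation}
The factor $\mu$ was chosen so that first derivatives of $H$ cancel here.

The function $h\cos n\theta$ is the real part of $9^n(r-R+iz)^{-n}$. It is therefore harmonic in the plane, and its gradient has magnitude exactly $nh/\rho$, whatever the value of $\theta$. Where $\chi=1$ this gives $D^2H=0$ and $|D(\mu H)|\ge(n\mu/\rho-|D\mu|)\,h$. So, for large $n$,
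\begin{equation}\label{B2}
|\mathbf{B}_2|\ge c\,nh,\quad|\mathbf{q}_2|\le C\,h\qquad(3\le\rho\le10).
\end{equation}
In the two layers where $\chi$ varies,
\begin{equation*}
D^2H=\Big(\chi''+\frac{1-2n}{\rho}\,\chi'\Big)h\cos n\theta ,
\end{equation*}
and so
\begin{equation}\label{cut}
|\mathbf{q}_2|\le C\,nh\qquad(2\le\rho\le3,\ \ 10\le\rho\le11).
\end{equation}

The fields $\mathbf{B}_1$ and $\mathbf{B}_2$ are orthogonal and $V\le1$, so $|\mathbf{w}|^2\ge(|\mathbf{B}_1|^2+|\mathbf{B}_2|^2)/4$. Also $\mathbf{q}=\mathbf{q}_1+\mathbf{q}_2$. We can now compare $\sigma$ with $|\mathbf{q}|$ in five layers.

(i) For $\rho\le3$, Eqs.~\ref{B1} and \ref{cut} give
\begin{equation*}
\sigma\ge\tfrac14\,25^n-C,\qquad|\mathbf{q}|\le C\,5^n+C\,n\,(9/2)^n .
\end{equation*}

(ii) For $3\le\rho\le4$ we have $(9/4)^n\le h\le3^n$. Eqs.~\ref{B1} and \ref{B2} give
\begin{equation*}
\sigma\ge c\,n^2(81/16)^n-C,\qquad|\mathbf{q}|\le C\,5^n ,
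\end{equation*}
and $81/16>5$.

(iii) For $4\le\rho\le10$, Eqs.~\ref{lapV} and \ref{B2} and the inequality of arithmetic and geometric means give
\begin{equation*}
\sigma\ge c\,n^2h^2+11^{-4}\ge\frac{2\sqrt c}{121}\,nh,\qquad|\mathbf{q}|\le C\,h .
\end{equation*}
This is the layer in which the multipole passes from large to small values.

(iv) For $10\le\rho\le11$, Eqs.~\ref{lapV} and \ref{cut} give
\begin{equation*}
\sigma\ge11^{-4},\qquad|\mathbf{q}|\le C\,n\,(9/10)^n .
\end{equation*}

(v) For $\rho\ge11$ we have $\mathbf{q}=0$ and $\sigma\ge0$.

In each of (i)--(iv), $\sigma>|\mathbf{q}|$ once $n$ exceeds a number that depends only on $R$ and $\eta$. This proves Eq.~\ref{criterion} everywhere.

It remains to check completeness. Along an affinely parametrized geodesic, both $E=V^{-2}(\dot t+\mathbf{A}\cdot\dot{\mathbf{x}})$ and the squared norm $\kappa$ of the tangent are constant. Hence
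\begin{equation}
|\dot{\mathbf{x}}|^2=E^2+\kappa V^{-2},\qquad\dot t=V^2E-\mathbf{A}\cdot\dot{\mathbf{x}} .
\end{equation}
Both are bounded, because $V$, $1/V$ and $\mathbf{A}$ are. Over any finite parameter interval the geodesic therefore stays in a compact subset of the tangent bundle, and so it can be continued. This completes the proof.

There are also no horizons. Any spatial path can be followed by a future directed timelike curve, simply by taking $dt+A>V^2d\ell$, so every event can exchange signals with the exterior.

\noindent{\it Time travel examples}:
We give three examples, taking $T>0$.

First, let a traveller leave the point $z=-L$ on the axis at $t=0$, with $L>R+a$, and coast up the axis at speed $v<1$. The worldline is straight in the coordinates of Eq.~\ref{tprime}, so it is a geodesic, and the curvature vanishes all along it. The traveller reaches $z=L$ at exterior time
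\begin{equation}
t_1=2L/v-T .
\end{equation}
If $T>2L/v+\pi L$, this event lies in the chronological past of the departure, as judged entirely within the Minkowski exterior. Suppose the traveller then steers home at the same speed along a semicircle of radius $L$. The arrival time and the elapsed proper time are
\begin{equation}\label{trip}
t_f=\frac{(2+\pi)L}{v}-T,\qquad\tau_f=\frac{(2+\pi)L}{v}\sqrt{1-v^2}.
\end{equation}
If $t_f<0$, waiting until $t=0$ closes the curve. For instance, take $R=10$~m, $a=1$~m, $L=20$~m and $T$ equal to one day. Someone walking at 1~m/s ages by 103~s and is home about 23~h~58~min before setting out. The walk can be repeated to go back further.

CTCs which avoid the matter altogether exist if and only if $T>2\pi a$. To see this, take a spatial loop in the region $\rho>a$ which passes upwards through the hole a net number $j$ of times. It has $\oint A=jT$ and length $\ell>2\pi a|j|$. The future directed timelike curves over it realize exactly the values $\Delta t>\ell-jT$. So $\Delta t=0$ requires $T>2\pi a$. Conversely, if $T>2\pi a$, a circle of constant $\phi$ and $\rho$, with $\rho$ slightly greater than $a$, gives a CTC.

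Second, the ring contains a closed timelike geodesic. The Killing vector $K=\partial_\phi$ has squared norm
\begin{equation}
g_{\phi\phi}=V^2r\,(r-H^2).
\end{equation}
This is non-negative for $\rho\ge11$. At $\rho=3$, $\theta=0$ we have $H=3^n$, so it is negative there once $9^n>R+3$, which we may assume. It therefore attains a negative minimum. Since $\nabla_KK=-\frac12\,\mathrm{grad}\,g_{\phi\phi}$, the orbit of $K$ through the minimum is a closed timelike geodesic.

Third, we can give the machine a chronology respecting past and future, as in Ref.~\cite{RAL20}. Let $f(t)=\eta(t+1)\,\eta(t_m+1-t)$, and in Eq.~\ref{metric} make the replacements
\begin{equation}\label{switch}
V\to1+f(t)(V-1),\qquad A\to f(t)A .
\end{equation}
The coframe remains a basis, so the metric is smooth and Lorentzian. It equals the Minkowski metric outside a compact subset of $\mathbb{R}^4$. Future directed causal curves cross the planes $t=-1$ and $t=t_m+1$ only towards increasing $t$, so no CTC enters the region before the first or after the second. For $0\le t\le t_m$ the metric is the stationary one, and the trip of Eq.~\ref{trip} fits into this interval if $t_m>T+(2+\pi)L/v$. The energy conditions can fail only for $-1<t<0$ and $t_m<t<t_m+1$. The geometry of these two slabs does not depend on the running time $t_m$.

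Some failure is necessary. Hawking \cite{HAW92} proved that the null energy condition is violated if the future Cauchy horizon of a non-compact partial Cauchy surface is non-empty and compactly generated. The latter means that all its generators, followed into the past, enter and remain in a compact set. Consider any time oriented metric on $\mathbb{R}^4$ which has a CTC and is Minkowskian outside a compact set $\mathcal{K}$, which we may take to be convex. A plane of constant $t$ below $\mathcal{K}$ is a partial Cauchy surface, and the CTC forces it to have a future Cauchy horizon. A past directed generator that missed or left $\mathcal{K}$ would continue as a straight line and reach the plane, which is impossible. So Hawking's theorem applies. No machine of this type can dispense with exotic matter, and Eq.~\ref{switch} confines it to the switching.

\noindent{\it Discussion and Conclusion}:
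The ring can be pictured as a gravitational toroidal solenoid, whose flux is $T$, surrounded by counter-rotating streams of matter. Its total mass is zero, although no observer measures a negative energy density. Integrating the first of Eqs.~\ref{ricci} shows how this happens. The mass is $\frac1{4\pi}\int(V^2R_{00}-2|\mathbf{w}|^2)\,d^3x$, and the vorticity term cancels the matter term. The positive mass theorem \cite{SY81,WIT81} is not contradicted, because it assumes a complete spacelike slice. Here no surface $t=F(\mathbf{x})$ is spacelike. Around the closed geodesic $|\oint(dF+A)|>\oint V^2d\ell$, so the surface has a timelike tangent somewhere.

The same proof gives two related spacetimes that obey the energy conditions. For the first, subtract from $V$ a small positive solution of Poisson's equation which decays at infinity and has a smooth axisymmetric source in $\rho<1$. This leaves $\nabla^2V$ unchanged for $\rho>1$, so estimates (i)--(v) still hold. The exterior is no longer empty, and the total mass is now negative.

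For the second, set $T=0$ and join two copies of $\mathbb{R}^3$ crosswise along the disc spanning the circle $\rho=0$, so that $\theta$ has period $4\pi$. This is the ring wormhole, whose static version needs a string of negative tension \cite{VIS89,GIB16}. With $\beta=\theta/2$ and $\zeta=\eta(2\rho-1)$, replace $d\ell^2$ for $\rho\le1$ by the smooth metric
\begin{equation*}
d\rho^2+(1+3\zeta)\rho^2d\beta^2+(R+\zeta\rho\cos\theta)^2d\phi^2 .
\end{equation*}
Its curvature changes the bounds in Eq.~\ref{bounds} by at most $C$, and only for $\rho\le1$. There $A=2\cdot5^n\rho^2d\beta$ is smooth and its curl vanishes nowhere, so $\sigma-|\mathbf{q}|\ge c\,25^n-C\,5^n$, which absorbs the change. The other estimates are unaltered. The result is a traversable wormhole between two Minkowski ends with no exotic matter. It has CTCs, and so escapes topological censorship \cite{FSW93}, which assumes global hyperbolicity.

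The stationary ring is also a convenient background for fields. A Klein--Gordon mode $e^{-i\omega t}\psi(\mathbf{x})$ of mass $m$ obeys
\begin{equation}
(\nabla+i\omega\mathbf{A})^2\psi+(\omega^2V^4-m^2V^2)\psi=0 .
\end{equation}
For each $\omega>m$ this is a Schr\"odinger equation at positive energy, with real, smooth, compactly supported scalar and vector potentials. Standard scattering theory \cite{DZ19} then gives a unique solution for each incoming wave and a unitary scattering matrix. The time shift appears as an Aharonov--Bohm phase $e^{i\omega T}$. Results of this kind are known for other stationary spacetimes with CTCs \cite{FRI97,BAC02}.

The energy densities are very large. Let $\epsilon=G_{00}/8\pi$. Eq.~\ref{einstein} gives $\epsilon\le C\,25^n$, and with the smallest admissible $n$ this becomes $\epsilon\le C(a^2+T^2)/a^4$, where $C$ depends on $R/a$. The growth with $T$ cannot be improved among metrics of the form of Eq.~\ref{metric} with $V\le1$ and $\sigma\ge0$. For these $8\pi\epsilon\ge|\mathbf{B}|^2/4$, and Stokes' theorem on a cross section of the ring gives
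\begin{equation}
\max\epsilon\ge\frac{T^2}{32\pi^3a^4}.
\end{equation}
For the numerical example above this lower bound is about $10^{51}$~kg/m$^3$. We have not computed $n_0$ or optimized the profiles, and ours may exceed the bound by a very large factor. As with the warp drive machines, we have derived the stress-energy from the metric. We have not found a matter Lagrangian that produces it, and we have not studied its stability.

In summary, a time machine can be bounded in space, non-singular, topologically trivial and surrounded by exactly flat spacetime while satisfying all four classical energy conditions. These conditions obstruct the construction of such a machine, but they do not forbid its existence. Any argument that excludes it must appeal to initial conditions, to more detailed properties of matter, or to quantum effects.

\end{document}
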